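\documentclass[a4paper,twoside,10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{\it Remark\/}

\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\s{\sigma}
\def\e{\varepsilon}
\def\m{\mathfrak m}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\la{\langle}
\def\ra{\rangle}
\def\reg{\mathrm{reg}}
\def\Tr{\mathrm{Tr}}
\def\dv{\mathrm{div}}

\title{A topological characterization of toric and quasi-ordinary
singularities by means of divisorial valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{quote}
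\noindent{\bf Abstract.}
We study a normal complex germ $(X,0)$ of dimension $d$, together with a
hypersurface $D$, through a filtration of its $d$-forms which is defined by
{\it divisorial valuations} and indexed by $H^1(X-D,\R)$. Under a convexity
condition on the meridians of $D$, we prove that $(X,D)$ is a toric germ with
its toric boundary if and only if $X-D$ is a manifold with the homotopy type of
a torus, and if and only if the $d$-th Betti numbers with compact supports of
its abelian coverings stay bounded. Apart from normality, all the hypotheses are
topological. It follows that, in every dimension, a toric pair is determined
among all normal pairs by its oriented topological type. We also obtain a
topological criterion of smoothness, and a topological characterization of the
normal quasi-ordinary singularities. Finally we show that a hypersurface with the
embedded topological type of an irreducible quasi-ordinary hypersurface is itself
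quasi-ordinary when the coordinates of the first characteristic exponent are
$\geq 1$, and that this is false without that restriction.
\end{quote}

\section*{Introduction}

We study the problem of recognizing a toric singularity from its topology.
For surfaces the answer is classical. A normal surface germ with simply connected
link is smooth, by a theorem of Mumford, and a toric surface germ is {\it taut}:
it is the only normal germ with its oriented topological type (see \cite{Mu},
\cite{Br2} and \cite{La}). Both statements fail in dimension $\geq 3$, where
Brieskorn found normal singular germs which are topological manifolds (see
\cite{Br1}).

The invariance theorems known in higher dimension compare two germs which are
{\it both} supposed to be toric, or {\it both} supposed to be quasi-ordinary.
Lipman and Gau proved that the normalized characteristic exponents classify the
irreducible quasi-ordinary hypersurfaces up to embedded homeomorphism (see
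\cite{Li} and \cite{Gau}). Popescu-Pampu recovered the cone of a simplicial toric
germ, and the characteristic exponents of a quasi-ordinary hypersurface, from the
analytical type (see \cite{PP2} and \cite{PP1}). Gonz\'alez P\'erez and
Gonzalez-Sprinberg recovered the semigroups of both kinds of germs from the graded
rings of certain divisorial valuations (see \cite{GG}). On the other hand, the
criteria of Koll\'ar and of Moraga and Svaldi, which do single out the toric germs,
assume that the pair is log canonical and involve its divisor class group (see
\cite{Ko}, Theorem 18.22, and \cite{MS}). For arbitrary hypersurfaces, according to
the recent preprint \cite{OA}, the embedded topological type does not even
determine the multiplicity.

We show that the topological rigidity of toric surfaces persists in all
dimensions, provided that the boundary divisor is taken into account. Let $D$ be a
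hypersurface in a normal germ $(X,0)$ and set $U=X-D$. The meridians of the
components of $D$ span a cone $\s$ in $H_1(U,\R)$. We call the pair {\it convex}
when they satisfy three elementary conditions which hold in the toric case
(definition \ref{convex}). Our main result, theorem \ref{main}, is the following
alternative: {\it a convex pair is analytically isomorphic to the toric pair
defined by $\s$, or else the dimension of $H^d_c$ is unbounded on the finite
abelian coverings of $U$}. We apply it in two situations:

\begin{itemize}
\item
A normal pair homeomorphic to a toric pair, by a homeomorphism which respects the
orientations of the meridians, is analytically isomorphic to it. A normal germ of
dimension $d$ is smooth if and only if $H_1(X_\reg,\Z)=0$ and it contains $d$ prime
divisors, meeting only at $0$, whose complement is a manifold with the homotopy
type of $(S^1)^d$. The same condition with $\Q$ in place of $\Z$ characterizes the
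normal quasi-ordinary germs.

\item
Let $S$ be an irreducible quasi-ordinary hypersurface, and let $S'$ be {\it any}
hypersurface with the same embedded topological type. If all the coordinate
sections of $S$ lie in its singular locus, the normalization of $S'$ is toric. If
the coordinates of the first characteristic exponent are $\geq 1$, then $S'$ is
quasi-ordinary, with the same multiplicity and semigroup as $S$. An example shows
that in general $S'$ need not be quasi-ordinary.
\end{itemize}

The main difficulty is to produce the monomials. Topology provides divisors which
are homologous to zero, and such a divisor need not have any principal multiple:
this happens already on the surface $x^2+y^3+z^7=0$. So at the outset there is no
map from $X$ to a toric variety. We follow the idea, taken from \cite{GG}, of
reading a toric structure on the graded object associated to divisorial
valuations, but we apply it to differential forms and to all the valuations of a
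resolution at once. The graded pieces are controlled by the cohomology of the rank
one local systems on $U$. When this cohomology is small, every form has a unique
expansion modelled on a toric one. This forces $X$ to have rational singularities,
and then the monomials exist.

Our filtration is a variant of the mixed multiplier ideals, or ideals of
quasiadjunction, whose relation with local systems is due to Libgober (see
\cite{Lib}, \cite{CL}, and also \cite{BW}). Theorem \ref{main} is a local analogue
of the characterizations of abelian varieties by their cohomological support loci,
due to Ein and Lazarsfeld and to Chen and Hacon, and of the characterization of
semi-abelian varieties by Liu, Maxim and Wang (see \cite{EL}, \cite{CH} and
\cite{LMW}). Those results start from the Albanese map, whose local counterpart is
what we have to construct.

\section{A reminder of toric germs and of their topology}

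Germs are complex analytic. The same letter denotes a germ and its intersection
with a small open ball, whose topological type does not depend on the radius. We
refer to \cite{Fu} for toric geometry.

Let $N$ be a lattice of rank $r$ with dual lattice $M$, and let $\s\subset N_\R$ be
a strictly convex rational polyhedral cone of dimension $r$. The variety
$Z_\s=\mbox{Spec}\,\C[\s^\vee\cap M]$ has a fixed point $o_\s$. We denote by $\chi^m$
the monomial of exponent $m\in M$ and by $\partial_\s$ the complement of the torus.
The germ of $(Z_\s,\partial_\s)$ at $o_\s$ is called a {\it toric pair}.

Let $A$ be the analytic algebra of $(Z_\s,o_\s)$. For $u\in M_\R$ we denote by $A_u$
the $A$-module generated by the monomials with exponent in $(u+\s^\vee)\cap M$. It
consists of the meromorphic germs which are holomorphic on the torus and have order
$\geq\la u,n\ra$ along the divisor defined by $n$, for each primitive vector $n$ on
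an edge of $\s$. If $\theta$ is a non zero invariant $r$-form on the torus, the
canonical module $\omega_A$ is generated by the forms $\chi^m\theta$ with $m$ in the
interior of $\s^\vee$.

For a class $c\in M_\Q/M$, let $T_c$ be the $\C[\s^\vee\cap M]$-module with basis the
$\chi^v$ such that $v\in c$ lies in the interior of $\s^\vee$. If $qc=0$, it is a
direct summand of the canonical module of $\C[\s^\vee\cap\frac1qM]$. Therefore it is
a Cohen--Macaulay module of dimension $r$ (see \cite{BH}, Theorem 6.3.5), and its
local cohomology satisfies
\begin{equation}\label{CM}
H^i_{o_\s}(T_c)=0\quad\mbox{ for } i\ne r .
\end{equation}

By a {\it normal pair} $(X,D)$ we mean a normal germ $(X,0)$ of dimension $d\geq2$
with a reduced subgerm $D=D_1\cup\dots\cup D_t$ of pure codimension one. We do not
suppose that the components $D_i$ are $\Q$-Cartier, nor that $D$ contains the
singular locus of $X$. We set
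\[
U=X-D,\qquad N=H_1(U,\Z)/\mbox{torsion},\qquad M=H^1(U,\Z).
\]
The {\it meridian} $n_i\in N$ is the class of the boundary of a small holomorphic
disc transversal to $D_i$ at a general point. From now on $\s\subset N_\R$ denotes
the cone spanned by the meridians. For $u\in M_\R$ we denote by $L_u$ the rank one
local system on $U$ with monodromy $\gamma\mapsto\exp(2\pi i\la u,\gamma\ra)$.

\begin{definition}\label{convex}
The normal pair $(X,D)$ is {\rm convex} if:
\begin{enumerate}
\item[{\rm (C1)}] $H_1(X_\reg,\Q)=0$;
\item[{\rm (C2)}] the meridians are non zero and the cone $\s$ is strictly convex;
\item[{\rm (C3)}] for each point $x\ne0$ of $X$, there is a proper face of $\s$ which
contains the meridians of all the components $D_i$ passing through $x$.
\end{enumerate}
\end{definition}

The group $H_1(X_\reg,\Z)$ is the quotient of $H_1(U_\reg,\Z)$ by the meridians, and
$H_1(U_\reg,\Z)\to H_1(U,\Z)$ is surjective since $U$ is normal. Thus (C1) implies
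that the meridians span $N_\R$, so that $\s^\vee$ is strictly convex. The rank of $N$
is not supposed to be equal to $d$.

A toric pair is convex. Indeed $U$ is then smooth and has the homotopy type of the
compact torus, the meridians are the primitive vectors of the edges of the defining
cone, and the components through a point of the orbit associated to a face
correspond to the edges of that face. Here is a second source of examples.

\begin{lemma}\label{simplicial}
A normal pair such that $H_1(X_\reg,\Q)=0$, $\mbox{\rm rk}\,N=t$ and
$D_1\cap\dots\cap D_t=\{0\}$ is convex.
\end{lemma}
{\em Proof}. The $t$ meridians span $N_\R$, hence they form a basis. Any proper
subset of this basis spans a proper face of $\s$. $\Box$

\section{The filtration associated to a convex pair}

Let $(X,D)$ be a convex pair, with analytic algebra $(R,\m)$. We fix non zero
generators $m_1,\dots,m_s$ of the semigroup $\s^\vee\cap M$. We set
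$m_J=\sum_{j\in J}m_j$ for $J\subset\{1,\dots,s\}$, and $m_0=m_1+\dots+m_s$. By (C2)
we have $\la m_0,n_i\ra>0$ for all $i$.

We choose a projective resolution $\pi:Y\to X$, which is an isomorphism over
$U_\reg$, such that $B=\pi^{-1}(D)$ is a divisor with simple normal crossings and
$E=\pi^{-1}(0)$ is a union of components of $B$. Both are given their reduced
structure. The space $Y$ retracts by deformation onto $E$. The meridian of a
component $F$ of $B$ has an image $n_F\in N$, and for $u\in M_\R$ we set
\[
P_u=\sum_{F\subset B}\la u,n_F\ra\,F .
\]
We will use the {\it negativity lemma} in the following form (see \cite{KM}, Lemma
3.39). If a $\Q$-divisor $Q$ on $Y$ is numerically trivial on the fibers of $\pi$ and
$\pi_*Q\geq0$, then $Q\geq0$ and the support of $Q$ is a union of fibers.

The flat bundle defined by $L_u$ on $Y-B$ has a unique extension to a line bundle
$\cN_u$ on $Y$ with a logarithmic connection of residue $-\la u,n_F\ra$ along each
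$F$. We have $\cN_{u+v}=\cN_u\otimes\cN_v$, and $\cN_m=\cO_Y(P_m)$ for $m\in M$.

\begin{lemma}\label{P}
The Chern class of $\cN_u$ in $H^2(Y,\Z)$ vanishes, and the restriction of $\cN_u$ to
$E$ is trivial. The divisors $P_u$ are numerically trivial, and they are effective
for $u\in\s^\vee$. The support of $P_{m_0}$ is $B$, and the intersection of the
supports of $P_{m_1},\dots,P_{m_s}$ is $E$.
\end{lemma}
{\em Proof}. Since $\cN_u=\cN_{u/k}^{\otimes k}$ for all $k\geq 1$, the Chern class is
divisible by every integer in a finitely generated group, so it is zero. By
linearity all the $P_u$ are numerically trivial.

The map $\pi$ is an isomorphism over the complement in $X_\reg$ of a subset of
codimension $\geq2$. Hence $H_1(Y,\Q)$ is a quotient of $H_1(X_\reg,\Q)=0$. The map
$H^1(E,\C)\to H^1(E,\cO_E)$ is surjective, because $E$ is projective with normal
crossings (see \cite{St}). We get $H^1(E,\cO_E)=0$, and $\cN_u|_E$ is trivial by the
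exponential sequence.

Let $m\in\s^\vee\cap M$ and let $D_m$ be the union of the $D_i$ with $\la m,n_i\ra>0$.
The negativity lemma, applied to $P_m$ over $X$ and to $-P_m$ over $X-D_m$, shows
that $P_m$ is effective with support $\pi^{-1}(D_m)$. We have $D_{m_0}=D$. Each
$D_{m_j}$ is non empty, since the meridians span $N_\R$. Finally, every proper face of
$\s$ is orthogonal to some $m_j$, so that $\bigcap_j D_{m_j}=\{0\}$ by (C3). $\Box$

\medskip

We denote by $\nu_F$ the divisorial valuation associated to $F$. If $\eta$ is a
meromorphic $d$-form, $\nu_F(\eta)$ is its order along $F$ as a section of
$\omega_Y(B)$. Thus $\eta$ is holomorphic along $F$ if and only if $\nu_F(\eta)\geq1$.
For $u\in M_\R$ we define
\[
\cL_u=\omega_Y(B-\lceil P_u\rceil),\qquad \Omega_u=(\pi_*\cL_u)_0 .
\]
The finite $R$-module $\Omega_u$ consists of the meromorphic forms $\eta$ which are
holomorphic on $Y-B$ and satisfy $\nu_F(\eta)\geq\la u,n_F\ra$ for all $F$. We have
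$\Omega_v\subset\Omega_u$ when $v\in u+\s^\vee$, and also when $v$ is close enough to
$u$, because the valuations take integral values.

Let $E_u$ be the union of the components $F$ of $E$ such that $\la u,n_F\ra\in\Z$. The
graded pieces of our filtration are the finite dimensional vector spaces
\[
W_u=H^0(E_u,\cL_u|_{E_u}).
\]
By lemma \ref{P}, the dimension of $W_u$ depends only on the class of $u$ modulo $M$.

\begin{proposition}\label{graded}
Let $u\in M_\R$. We have $R^i\pi_*\cL_u=0$ for $i>0$. For $\e>0$ small enough the
following sequence, whose first two maps are alternating sums and sums of
inclusions, is exact:
\[
\bigoplus_{j<k}\Omega_{u+\e(m_j+m_k)}\longrightarrow\bigoplus_{j}\Omega_{u+\e m_j}
\longrightarrow\Omega_u\longrightarrow W_u\longrightarrow0 .
\]
\end{proposition}
{\em Proof}. Since $P_{m_0}$ has support $B$, we have
$\cL_u=\omega_Y(\lceil-P_{u'}\rceil)$ for a rational point $u'$ close to $u-\e m_0$.
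The divisor $-P_{u'}$ is numerically trivial and $\pi$ is bimeromorphic. The relative
Kawamata--Viehweg vanishing theorem gives the first assertion (see \cite{Na} for the
analytic case).

Let $B_j$ be the union of the components $F$ of $B$ such that $\la u,n_F\ra\in\Z$ and
$\la m_j,n_F\ra>0$, and let $B_J=\bigcup_{j\in J}B_j$. For $\e$ small we have
$\cL_{u+\e m_J}=\cL_u(-B_J)$. The ideals $\cO_Y(-B_j)$ are locally generated by square
free monomials, so their sum is the reduced ideal of $\bigcap_jB_j$.

We claim that $\bigcap_jB_j=E_u$. The inclusion $\supset$ follows from lemma \ref{P}.
Conversely, given $y\in\bigcap_jB_j$, choose a component $F_j$ of $B_j$ through $y$
for each $j$. By lemma \ref{P} the intersection of the $F_j$ is contained in $E$.
Since $B$ has simple normal crossings, one of the $F_j$ is a component of $E$, and
$y\in E_u$.

The Taylor resolution of a monomial ideal (see \cite{Ei}, Exercise 17.11) now gives a
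finite resolution of $\cL_u|_{E_u}$ whose $p$-th term is
$\bigoplus_{|J|=p}\cL_{u+\e m_J}$. These terms have no higher direct images, so the
resolution remains exact after applying $\pi_*$. $\Box$

\medskip

The next statement relates the graded pieces to the topology of $U$. It adapts to
our setting the mechanism behind the ideals of quasiadjunction (see \cite{Lib}).

\begin{proposition}\label{hodge}
If $u\in M_\Q$ and $W_u\ne0$, then $H^d_c(U,L_{-u})\ne0$.
\end{proposition}
{\em Proof}. The connection on $\cV=\cN_u(-\lceil P_u\rceil)$ has its residues in
$[0,1)$, and the components of $E$ with residue zero are those of $E_u$. Let
$\cK=\Omega^\bullet_Y(\log B)\otimes\cV$ be its de Rham complex.

The subcomplex $\cK(-E_u)$ is exact at every point of $E$. Indeed, the residue $a$ of
$\cV(-E_u)$ along a component $\{y=0\}$ of $E$ is positive. The Lie derivative along
$y\,\partial/\partial y$ multiplies the terms of degree $k\geq0$ in $y$ by $a+k$, so it
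is invertible, and it is homotopic to zero by Cartan's formula. Therefore
$\cK\to\cK/\cK(-E_u)$ is a quasi-isomorphism along $E$.

The last term of $\cK/\cK(-E_u)$, in degree $d$, is $(\cL_u\otimes\cN_u)|_{E_u}$. It is
isomorphic to $\cL_u|_{E_u}$ by lemma \ref{P}. Hence a non zero element $w\in W_u$
defines a hypercohomology class of $\cK$ in a neighborhood of $E$ and, after shrinking
$X$, a class $\alpha\in H^d(Y-B,L_u)$.

We show that $\alpha$ has non zero restriction to $\pi^{-1}(U_\reg)\cong U_\reg$. Let
$F$ be a component of $E_u$ on which $w\ne0$. Let $F^\circ$ be the complement in $F$ of
the other components of $B$ and of the closure of $\pi^{-1}(U-U_\reg)$. The local
system $L_u$ extends across $F^\circ$. The Poincar\'e residue along $F$ factors through
$\cK/\cK(-E_u)$, so the residue map
\[
H^d(U_\reg,L_u)\longrightarrow H^{d-1}(F^\circ,L_u)
\]
sends $\alpha$ to the class of the residue of $w|_F$. This residue is a non zero
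logarithmic $(d-1)$-form on the projective manifold $F$, with values in $\cV|_F$. As
the residues of $\cV$ are $\geq0$, it becomes an ordinary logarithmic form on a normal
crossing compactification of a finite covering of $F^\circ$ which trivializes $L_u$.
Such a form has non zero cohomology class (see \cite{De}, Corollaire 3.2.13).

The Poincar\'e dual of $\alpha$ is a Borel--Moore homology class on $Y-B$. Its image by
the proper map $\pi$ lies in $H_d^{BM}(U,L_u)$, and has non zero restriction to the
open set $U_\reg$. The space $H_d^{BM}(U,L_u)$ is dual to $H^d_c(U,L_{-u})$. $\Box$

\section{The topological characterization}

\begin{theorem}\label{main}
For a convex pair $(X,D)$ of dimension $d$ the following conditions are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $(X,D)$ is analytically isomorphic to the toric pair defined by the
cone of meridians $\s$ and the lattice $N$;
\item[{\rm (b)}] $U$ is a topological manifold with the homotopy type of a compact
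torus;
\item[{\rm (c)}] $H^d_c(U,L_u)=0$ for all but finitely many $u\in M_\Q/M$.
\end{enumerate}
\end{theorem}

If $U_q\to U$ is the covering with group $N/qN$, then $H^d_c(U_q,\C)$ is the sum of the
spaces $H^d_c(U,L_u)$ for $u\in\frac1qM/M$. So (c) means that the dimension of
$H^d_c(U_q,\C)$ is bounded independently of $q$.

We have seen that (a) implies (b). Condition (b) implies (c) by Poincar\'e duality,
since a non trivial rank one local system on a torus has no cohomology. {\it We
suppose until the end of the proof that {\rm (c)} holds.}

Set $\cS=\{u\in M_\R\,/\,W_u\ne0\}$. By proposition \ref{hodge}, the set $\cS\cap M_\Q$
is a finite union of classes modulo $M$, hence it is discrete. The space $W_u$ depends
only on $\lceil P_u\rceil$ and $\lfloor P_u\rfloor$, and the locus where these two
divisors take given values is a relatively open rational polyhedron, in which rational
points are dense. It follows that $\cS\subset\frac1qM$ for some integer $q\geq1$.

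For each $v\in\cS$ we choose a section of $\Omega_v\to W_v$, and we view $W_v$ as a
subspace of $\Omega_v$. We denote $\m$-adic completions by a hat, and we set
\[
G_u=\prod_{v\in\cS\cap(u+\s^\vee)}W_v .
\]

\begin{lemma}\label{expansion}
For every $u\in M_\R$, summation defines an isomorphism
$\phi_u:G_u\to\widehat\Omega_u$.
\end{lemma}
{\em Proof}. We fix $u_0\in M_\R$ and we let $u$ run through $u_0+\s^\vee$. By lemma
\ref{P}, the vector $n_F$ is interior to $\s$ for every component $F$ of $E$. So the
order of the elements of $\Omega_u$ along $E$ tends to infinity with $u$. By the
theorem on formal functions, for each $l$ we have $\Omega_u\subset\m^l\Omega_{u_0}$
for $u$ outside a bounded set. Thus $\phi_{u_0}$ is well defined and continuous.

We will use the following principle twice. Let $Q_u$, for $u\in u_0+\s^\vee$, be
subspaces of a vector space such that:
\begin{itemize}
\item $Q_u=0$ for $u$ outside a bounded set;
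\item $Q_{u'}\subset Q_u$ for $u'$ close enough to $u$;
\item $Q_u=\sum_jQ_{u+\e m_j}$ for some $\e>0$ depending on $u$.
\end{itemize}
Then all the $Q_u$ are zero. Indeed the set of $u$ with $Q_u\ne0$ is compact by the
first two conditions, and by the third a linear form interior to $\s$ has no maximum
on it.

For the surjectivity we take for $Q_u$ the image of $\Omega_u$ in the quotient of
$\Omega_{u_0}$ by $\m^l\Omega_{u_0}+\sum_{v\in u_0+\s^\vee}W_v$. The third condition
holds by proposition \ref{graded}. Hence $\phi_{u_0}$ has dense image. This image is
closed because $G_{u_0}$, a product of finite dimensional spaces, is linearly compact.
So all the maps $\phi_u$ are surjective.

Now let $K_u\subset G_u\subset G_{u_0}$ be the kernel of $\phi_u$. Since
$\widehat\Omega_u\subset\widehat\Omega_{u_0}$, we have $K_u=G_u\cap K_{u_0}$. The
numbers $\la v,n_i\ra$ for $v\in\cS$ belong to $\frac1q\Z$, and this has two
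consequences. First, $G_{u'}\subset G_u$ for $u'$ close to $u$. Secondly, if $\e$ is
small enough, every $v\ne u$ in $\cS\cap(u+\s^\vee)$ lies in $u+\e m_j+\s^\vee$, where
$m_j$ is any generator in the smallest face of $\s^\vee$ containing $v-u$.

An element $\kappa\in K_u$ can therefore be written $\kappa_0+\sum_j\kappa_j$, with
$\kappa_0\in W_u$ and $\kappa_j\in G_{u+\e m_j}$. The sequence of proposition
\ref{graded} remains exact after completion. It shows that $\kappa_0=0$, and then that
$\phi_u(\kappa_j)=\sum_k\eta_{jk}$ for an antisymmetric family
$\eta_{jk}\in\widehat\Omega_{u+\e(m_j+m_k)}$. We lift it to an antisymmetric family
$\kappa_{jk}\in G_{u+\e(m_j+m_k)}$. The elements $\kappa_j-\sum_k\kappa_{jk}$ belong to
$K_{u+\e m_j}$ and their sum is $\kappa$. This proves that $K_u=\sum_jK_{u+\e m_j}$.

Finally we fix $v\in\cS$ and we take for $Q_u$ the projection of $K_u$ to $W_v$. It
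vanishes outside the bounded set $(u_0+\s^\vee)\cap(v-\s^\vee)$. The principle above
gives $Q_{u_0}=0$ for every $v$, that is, $K_{u_0}=0$. $\Box$

\medskip

The maps $\phi_u$ are only $\C$-linear. However they are compatible with the
inclusions, and this is enough to compute local cohomology.

\begin{proposition}\label{rational}
The lattice $N$ has rank $d$, and $(R^i\pi_*\cO_Y)_0=0$ for $i>0$.
\end{proposition}
{\em Proof}. By relative GAGA we can view $Y$ as a projective scheme over
$\mbox{Spec}\,R$. Put $u_0=\e m_0$ with $\e>0$ small. Then $\cL_{u_0}=\omega_Y$, and a
point of $\frac1qM$ lies in $u_0+\s^\vee$ if and only if it is interior to $\s^\vee$.

By lemma \ref{P}, the complements of the divisors $P_{m_j}$ cover $Y-E$. The
intersection of those with $j\in J$ is the complement of $P_{m_J}$, and the direct
image of the canonical sheaf of this open set is the union of the sheaves
$\omega_Y(kP_{m_J})=\cL_{u_0-km_J}$. These have no higher cohomology, by proposition
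\ref{graded}. Therefore
\[
H^i_E(Y,\omega_Y)=\varinjlim_kH^i(C_k),\quad\mbox{ where }\quad
C_k^p=\bigoplus_{|J|=p}\Omega_{u_0-km_J},
\]
and the differentials are alternating sums of inclusions. Every element of the left
hand side is annihilated by a power of $\m$, so we can replace $C_k$ by its completion.

By lemma \ref{expansion} we have $\widehat C_k=\prod_{v\in\cS}W_v\otimes C_k(v)$. Here
$C_k(v)$ is the complex with one basis vector for each subset $J$ such that $v+km_J$
is interior to $\s^\vee$. If $c$ is a class modulo $M$, then $\bigoplus_{v\in c}C_k(v)$
is the Koszul cochain complex of $\chi^{km_1},\dots,\chi^{km_s}$ on the module $T_c$.
Its cohomology is finite dimensional, so for a given $k$ only finitely many of the
complexes $C_k(v)$, $v\in\cS$, are not exact. We can thus replace the product by a
sum. Passing to the limit we obtain an isomorphism of vector spaces
\[
H^i_E(Y,\omega_Y)\cong\bigoplus_{c\in\cS/M}H^i_{o_\s}(T_c)^{\oplus\dim W_c}.
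\]
By (\ref{CM}) this vanishes for $i\ne\mbox{rk}\,N$. By Grothendieck duality and local
duality, $H^i_E(Y,\omega_Y)$ is the Matlis dual of $(R^{d-i}\pi_*\cO_Y)_0$. For $i=d$ the
latter module is $R\ne0$. Both assertions follow. $\Box$

\medskip

\noindent{\em End of the proof of theorem \ref{main}}. By proposition \ref{rational},
lemma \ref{P} and the exponential sequence, the divisors $P_m$ for $m\in M$ are
principal near $E$. We choose meromorphic germs $f_m$ with $\dv(f_m)=P_m$ and
$f_{m+m'}=f_mf_{m'}$. They define a morphism
\[
f:(X,0)\longrightarrow(Z_\s,o_\s),\qquad f^*\chi^m=f_m .
\]
By lemma \ref{P} we have $f^{-1}(\partial_\s)=D$ and $f^{-1}(o_\s)=\{0\}$. Both germs
have dimension $d$, so $A\subset R$ is a finite extension, of some degree $e$. Since
$A$ is normal it is sufficient to prove that $e=1$.

We use the trace $\Tr$ of meromorphic $d$-forms under $f$. By duality for finite
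maps, a form $\xi$ is holomorphic on $X_\reg$ if and only if
$\Tr(R\xi)\subset\omega_A$. We also have
\begin{equation}\label{trace}
\Tr(\Omega_u)\subset A_u\theta\quad\mbox{ for all }u\in M_\R .
\end{equation}
Indeed, the trace of $\eta\in\Omega_u$ is holomorphic on the torus. Let $n$ be the
primitive vector of an edge of $\s$. The components $D_i$ lying over the corresponding
divisor have meridians which are positive multiples of $n$, since
$\nu_{D_i}(f_m)=\la m,n_i\ra$. Choose $m\in M$ with
$\la m,n\ra=1-\lceil\la u,n\ra\rceil$. Then $\la m+u,n\ra>0$, so $f_m\eta$ is
holomorphic along these components. Hence $\chi^m\Tr(\eta)$ is holomorphic along the
divisor, which means that $\Tr(\eta)/\theta$ has order $\geq\la u,n\ra$ there. This
proves (\ref{trace}).

We fix a representative of each class in $\cS/M$, taking $0$ for the class $M$ if it
occurs. We may choose the subspaces $W_v\subset\Omega_v$ so that $W_{v+m}=f_mW_v$.
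Putting together bases of the spaces $W_v$, for the representatives $v$, we get
finitely many forms $\eta_j\in W_{v_j}$. We have
\begin{equation}\label{basis}
\Omega_u=\bigoplus_jA_{u-v_j}\,\eta_j\quad\mbox{ for all }u\in M_\R ,
\end{equation}
because the natural map between these finite $A$-modules becomes an isomorphism after
completion, by lemma \ref{expansion}. In particular the $\eta_j$ form a basis of the
meromorphic $d$-forms over the field of fractions of $A$, and their number is $e$. Let
$g_1,\dots,g_e$ be the meromorphic germs on $X$ such that
$\Tr(g_j\eta_k)=\delta_{jk}\theta$.

Let $v$ be one of the representatives, and let $g$ be any non zero $\C$-linear
combination of the $g_j$ with $v_j=v$. By (\ref{basis}), for $\e$ small we have
\[
\Tr(g\,\Omega_{v+\e m_0})\subset A_{\e m_0}\theta=\omega_A .
\]
So the $R$-module $g\,\Omega_{v+\e m_0}$ consists of forms holomorphic on $X_\reg$. The
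least value of $\nu_{D_i}$ on $\Omega_{v+\e m_0}$ is $\lfloor\la v,n_i\ra\rfloor+1$,
whence $\nu_{D_i}(g)\geq-\la v,n_i\ra$. In the same way $g$ has no pole along the other
prime divisors of $X$. By the negativity lemma, the divisor $Q=\dv(g)+P_v$ on $Y$ is
effective, and its support either contains $E$ or does not meet it.

Suppose that it contains $E$. There is a form $\eta\in W_v$ with $\Tr(g\eta)=\theta$.
The form $g\eta$ belongs to $\Omega_0$, and $\nu_F(g\eta)>0$ for all the components $F$
of $E$, so its image in $W_0$ is zero. By proposition \ref{graded} and (\ref{trace}) we
get $\theta\in\sum_jA_{\e m_j}\theta$. This is absurd, since each $A_{\e m_j}$ is
contained in the maximal ideal of $A$.

Therefore $\dv(g)=-P_v$ near $E$. The function $g$ is invertible on $U$, and its class
in $H^1(U,\Z)=M$ takes the value $-\la v,n_i\ra$ on $n_i$. Since the meridians span
$N_\R$, this class is $-v$. Hence $v\in M$, so $v=0$ and $g$ is a unit of $R$. We have
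shown that all the $v_j$ are zero, and that no non zero linear combination of
$g_1,\dots,g_e$ vanishes at the origin. This forces $e=1$. $\Box$

\subsection{The toric case}

A homeomorphism between germs of normal pairs induces a bijection between the
components of the two divisors, because these components are the closures of the
connected components of the locus where the divisor is a topological manifold. It
identifies the homology groups of the complements, and their cohomology with local
coefficients. It sends each meridian to a meridian, up to sign. We say that it is
{\it oriented} if all these signs are positive.

\begin{corollary}\label{taut}
Let $(X,D)$ be a normal pair which is homeomorphic to a toric pair. If the
homeomorphism is oriented, the two pairs are analytically isomorphic. If the toric pair
is simplicial, then $(X,D)$ is a simplicial toric pair, whether or not the homeomorphism
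is oriented.
\end{corollary}
{\em Proof}. The space $U$ is a topological manifold, and $H^*(U,L_u)=0$ for
$u\notin M$. So condition (c) holds by Poincar\'e duality. The singular locus of $U$ has
real codimension $\geq4$ in this manifold, hence $H_1(U_\reg,\Q)=H_1(U,\Q)$. This group
is spanned by the meridians, which gives (C1). In the oriented case the cone of
meridians is the cone of the toric pair, so (C2) and (C3) hold. In the simplicial case
lemma \ref{simplicial} applies. We conclude by theorem \ref{main}. $\Box$

\medskip

A germ of dimension $d$ is {\it quasi-ordinary} if it has a finite map to $(\C^d,0)$
which is an unramified covering over the complement of the coordinate hyperplanes. The
normal quasi-ordinary germs are exactly the simplicial toric germs (see \cite{PP2},
section 3). We obtain a topological converse of the Jung--Abhyankar theorem, and an
analogue in all dimensions of Mumford's criterion.

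\begin{corollary}\label{mumford}
A normal germ $(X,0)$ of dimension $d\geq2$ is quasi-ordinary if and only if
$H_1(X_\reg,\Q)=0$ and $X$ contains $d$ prime divisors, with $0$ as their only common
point, whose complement is a topological manifold with the homotopy type of $(S^1)^d$.
It is smooth if and only if, in addition, $H_1(X_\reg,\Z)=0$.
\end{corollary}
{\em Proof}. The first assertion follows from lemma \ref{simplicial} and theorem
\ref{main}. For a simplicial toric germ $H_1(X_\reg,\Z)$ is the quotient of $N$ by the
primitive vectors of the edges, and it vanishes exactly when the germ is smooth.
$\Box$

\begin{corollary}
Let $D\subset(\C^d,0)$ be a hypersurface whose components have $0$ as their only common
point. Either $D$ has normal crossings, or $H^d(U,L)\ne0$ for infinitely many rank one
local systems $L$ of finite order.
\end{corollary}
{\em Proof}. The meridians form a basis of $H_1(U,\Z)$. We apply lemma
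\ref{simplicial}, theorem \ref{main} and Poincar\'e duality. $\Box$

\begin{remark}
{\rm Condition (C3) cannot be dropped. The complement of the weighted homogeneous
surface $xy(x+yz)=0$ in $\C^3$ is isomorphic to $(\C^*)^3$, and (C1) and (C2) hold, but
the three components contain a common line and the pair is not toric. Also, corollary
\ref{taut} does not extend to the germs of a toric variety at arbitrary points. A
counterexample is the product of a toric pair with one of the singular topological
manifolds of \cite{Br1}.}
\end{remark}

\subsection{The quasi-ordinary hypersurface case}

Let $(S,0)\subset(\C^{d+1},0)$, with $d\geq2$, be defined by an irreducible Weierstrass
polynomial in $\C\{x_1,\dots,x_d\}[z]$ of degree $n\geq2$, whose discriminant is a
monomial times a unit. After subtracting a power series in $x$ from $z$, its roots are
fractional power series of the form $x^{\lambda_1}$ times a unit, where
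$\lambda_1\in\Q^d_{\geq0}$ is the {\it first characteristic exponent} (see \cite{Li}).
The normalization $\bar S$ is a simplicial toric germ, on which the $x_i$ are
monomials. Its $d$ invariant divisors $D_i$ are the preimages of the {\it coordinate
sections} $S_i=S\cap\{x_i=0\}$ (see \cite{PP2}). We denote by $\Gamma$ the semigroup of
$S$, which is determined by the characteristic exponents (see \cite{GG}).

We recall a theorem of A'Campo \cite{AC}. Consider a hypersurface germ in $\C^{d+1}$ of
multiplicity $\mu$, with projectivized tangent cone $C$. The Lefschetz number $\Lambda_k$
of the $k$-th power of its monodromy vanishes for $0<k<\mu$, and $\Lambda_\mu$ is $\mu$
times the Euler characteristic of $\mathbf P^d-C$. For an irreducible germ the numbers
$\Lambda_k$ depend only on the embedded topological type, since the Milnor fiber has the
homotopy type of the infinite cyclic covering of the complement. Consequently:
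\begin{quote}
$(*)$ If an irreducible hypersurface germ of multiplicity $\mu$ has its tangent cone
supported on a hyperplane, then every germ with the same embedded topological type has
multiplicity $\leq\mu$.
\end{quote}

\begin{theorem}\label{qo}
Let $(S',0)\subset(\C^{d+1},0)$ be any reduced hypersurface germ with the embedded
topological type of $(S,0)$.
\begin{enumerate}
\item[{\rm (i)}] If all the sections $S_i$ lie in the singular locus of $S$, the
normalization of $S'$ is a simplicial toric germ, whose toric boundary is the preimage of
the singular locus.
\item[{\rm (ii)}] If all the coordinates of $\lambda_1$ are $\geq1$, then $S'$ is
quasi-ordinary, of multiplicity $n$, and its semigroup is isomorphic to $\Gamma$.
\end{enumerate}
\end{theorem}
{\em Proof}. (i) The germ $S'$ is irreducible, and by $(*)$ with $\mu=1$ the
homeomorphism preserves the singular loci. The points of the normalization correspond to
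the local connected components of the smooth part, so the homeomorphism lifts to
$\bar S'\to\bar S$. The singular locus of $S$ is $\bigcup_iS_i$, and its preimage is the
toric boundary. We apply corollary \ref{taut}.

(ii) In this case $S_i=\{x_i=z=0\}$, and $S$ has multiplicity $n$ along $S_i$. So (i)
applies. We denote by $S_i'\subset S'$ and $D_i'\subset\bar S'$ the sets corresponding to
$S_i$ and $D_i$. At a general point of $S_i$ or of $S_i'$, each local branch is an
equisingular family of plane branches, and its tangent cone is supported on a
hyperplane. By $(*)$, corresponding branches have the same multiplicity. Hence $S'$ has
multiplicity $n$ along $S_i'$. The tangent cone of $S$ at $0$ is $z^n=0$, so $(*)$ and
semicontinuity show that $S'$ has multiplicity $n$ at $0$.

Let $p:S'\to\C^d$ be a linear projection of degree $n$, and let $t_i$ be a reduced
equation of the hypersurface $p(S_i')$. The local degree of $p$ on a branch is at least
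the multiplicity of that branch. At a general point of $S_i'$ these multiplicities add up
to $n$. So each local degree equals the multiplicity, and the fiber of $p$ contains no
other point. It follows that $\dv(t_i\circ p)=e_iD_i'$ on $\bar S'$, where $e_i$ is the
multiplicity of any of these branches. The same argument on $S$ gives $\dv(x_i)=e_iD_i$,
with the same integer $e_i$.

On the toric germ $\bar S'$ the function $t_i\circ p$ is therefore a monomial times a
unit. Its exponent is determined by its values on the meridians, so the homeomorphism
sends it to the exponent of $x_i$, up to sign. These $d$ exponents thus span a sublattice
of index $n$. After an automorphism of $\bar S'$ which multiplies the monomials by
suitable units, the map $(t_1,\dots,t_d)\circ p$ becomes a toric morphism of degree $n$,
unramified over the torus. Since $p$ has degree $n$, the functions $t_1,\dots,t_d$ form a
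system of coordinates of $(\C^d,0)$. Over the complement of $t_1\cdots t_d=0$ the germ $S'$
is smooth and $p$ is unramified. Hence $S'$ is quasi-ordinary. By Gau's theorem
\cite{Gau}, it has the same normalized characteristic exponents as $S$, and therefore the
same semigroup. $\Box$

\medskip

Under the hypothesis of (ii), the graded rings which \cite{GG} associates to $S'$ are
thus isomorphic to $\C[\Gamma]$. This hypothesis cannot be replaced by that of (i).

\begin{proposition}
The surfaces $S^{(t)}$ of equation $z^3=x_1^2(x_1x_2-tz)^2$, for $t\in\C$, all have the
same embedded topological type at the origin. The surface $S^{(0)}$ is quasi-ordinary, with
$\lambda_1=(4/3,2/3)$, while $S^{(t)}$ is not quasi-ordinary for $t\ne0$.
\end{proposition}
{\em Proof}. The equation is homogeneous for the weights $(1,1,2)$. It defines a curve in
$\mathbf P(1,1,2)$ which avoids the singular point. For every $t$ this curve has exactly two
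singularities, of type $A_2$ at $(1:0:0)$ and of type $E_6$ at $(0:1:0)$. The family of
curves is equisingular, so it is trivialized by an isotopy of $\mathbf P(1,1,2)$ which is the
identity near the singular point. This isotopy lifts to an $S^1$-equivariant isotopy of the
sphere $S^5$, which extends to $\C^3$ by the action of $\R_{>0}$.

The normalization of $S^{(t)}$ is the quotient of $\C^2$ by the scalar action of the cube
roots of unity, and the normalization map is
\[
x_1=a^3,\qquad x_2=b^3+tab^2,\qquad z=a^4b^2 .
\]
The image of the line $b=0$ is a component of the singular locus. If $S^{(t)}$ is
quasi-ordinary, this component is a coordinate section for some projection, so it is the
zero set of an element of $\C\{x_1,x_2,z\}$. On $\C^2$ this element is $b^k$ times a unit,
with $k>0$. Taking its homogeneous part of lowest degree we find that $b^k$ is a weighted
homogeneous polynomial in $x_1,x_2,z$. Modulo $a^2$ this gives
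$b^k\equiv c\,(b^3+tab^2)^{k/3}$ for a constant $c$, which is possible only if $t=0$.
$\Box$

\begin{remark}
{\rm We do not know whether the multiplicity of $S'$ equals that of $S$ for every
quasi-ordinary hypersurface $S$. The method of this paper needs the whole toric boundary
to be visible in the topology, and it does not apply when some coordinate section of $S$
is not contained in the singular locus.}
\end{remark}

\end{document}
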